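\documentclass{amsart}
\usepackage{amsmath, amssymb, amscd}
\usepackage{enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}
\title[The algebraization problem for log-motivic classes]{The algebraization problem for log-motivic classes on semistable varieties}
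\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a log-motivic class on the special fibre of a semistable $p$-adic scheme which lifts to a continuous class comes from a motivic class on the generic fibre. For totally degenerate schemes of relative dimension $d$ with finite residue field we decide the question in every bidegree except $(2n,n)$ with $2\leq n\leq d-2$, and hence completely for $d\leq 3$. The answer is positive for one-cycles, so the semistable $p$-adic variational Hodge conjecture holds for such threefolds. Away from the bidegrees $(2n,n)$ it is negative wherever the groups can be non-zero, with two exceptions accounted for by a uniformizer. Over arbitrary perfect residue fields we show that Hodge classes of bidegree $(2n,n)$, $0\leq n\leq d$, always algebraize if and only if $n\in\{0,1,d\}$.
\end{abstract}

\maketitle

\section{Introduction}

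One can try to construct cycles, or higher $K$-theory classes, on a variety over a $p$-adic field by lifting them from a degenerate reduction, where they are plentiful. This takes two steps. The class must first be deformed to all infinitesimal neighbourhoods of the special fibre, and the resulting formal class must then be replaced by an algebraic one. The first step is now understood. It is governed by the Hodge filtration, as was shown by Bloch--Esnault--Kerz \cite{BEK14a} for good reduction, and by Gregory--Langer \cite{GL} and Binda--Lundemo--Merici--Park \cite{BLMP} for semistable reduction. This paper is about the second step.

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Let $X$ be a projective strictly semistable $\cO_K$-scheme of relative dimension $d\geq 1$ with special fibre $Y$. In \S\ref{section groups} we recall the rational log-motivic cohomology of $Y$ and the specialization map
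\begin{equation*}
\spe:H^{i}(X_K,\Q(n))\rightarrow H^{i}_{\log}(Y,\Q(n))\,.
\end{equation*}
A class on $Y$ is \emph{algebraic} if it is in the image of $\spe$, and it \emph{lifts formally} if it comes from the continuous $K$-theory of $X_K$. For $i=2n$ the second condition means that the Hyodo--Kato Chern character lies in the Hodge filtration. We call $X$ \emph{totally degenerate} if the strata of $Y$ have Tate motives. This is the highly degenerate situation which is singled out in \cite{GL} as the most promising one for the lifting strategy. Our main result describes how far the strategy goes there.

\begin{thm}\label{intro finite}\textup{(= Theorem \ref{main finite})}
Fix $p$ and $d$. Let $X$ range over the totally degenerate schemes of relative dimension $d$ over the rings of integers of finite extensions of $\Q_p$.
\begin{enumerate}[\upshape a)]
\item $H^{i}_{\log}(Y,\Q(n))=0$ unless $0\leq n\leq d+1$ and $n\leq i\leq n+d$.
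\item Every class which lifts formally is algebraic if $(i,n)$ is one of
\begin{equation*}
(0,0),\quad (1,1),\quad (2,1),\quad (2d-2,d-1),\quad (2d,d),\quad (2d+1,d+1)\,.
\end{equation*}
\item There is a single $X$ over $\Z_p$ which carries a non-algebraic class that lifts formally in every other bidegree of the range \textup{a)} with $i\neq 2n$.
\end{enumerate}
\end{thm}

For $d\leq3$ no bidegree is left over. In particular, on a totally degenerate threefold with finite residue field a class of bidegree $(2n,n)$ is the specialization of an algebraic cycle if and only if it is Hodge. For $d\geq 4$ the bidegrees $(2n,n)$ with $2\leq n\leq d-2$ remain. They belong to the semistable form of the conjecture of Fontaine--Messing, which we neither prove nor disprove in that range. If arbitrary perfect residue fields are allowed, however, the problem for classes can be decided in all codimensions.

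\begin{thm}\label{intro perfect}\textup{(= Theorem \ref{main perfect})}
Fix $p$, $d$ and $0\leq n\leq d$. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item For all $K$ and all $X$ of relative dimension $d$, every Hodge class in $H^{2n}_{\log}(Y,\Q(n))$ is algebraic.
\item The same holds for all totally degenerate $X$.
\item $n\in\{0,1,d\}$.
\end{enumerate}
\end{thm}

All our counterexamples are products of Mumford curves of genus two. Within one $p$-adic family of such products both extremes occur (Propositions \ref{general member} and \ref{special member}). Every class with $i<2n$ lifts formally on every member. On almost every member the only algebraic classes are those generated by $p$ and the canonical classes of the factors. On one special member every class with $i\leq 2n$ is algebraic.

\begin{rem}
\
\begin{enumerate}[(i)]
\item The classes which give Theorem \ref{intro perfect} are homologically trivial on the geometric generic fibre. They do not contradict the Fontaine--Messing conjecture \cite[Conjecture 1.2]{BEK14a}, which asks only for an algebraic cycle with the same cohomology class. The failure of algebraization for a given formal lifting is discussed in \cite{BEK14b}. Here we show that no lifting of the class is algebraic.
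\item We use the model of rational log-motivic cohomology given by the punctured tubular neighbourhood of $Y$ in $X$, following Levine \cite{Lev07} and Ayoub \cite{Ayo07}. It receives a specialization map by construction. We do not compare it with the complex defined through finite log-correspondences in \cite{GL}, and no result of \cite{GL} is used.
\end{enumerate}
\end{rem}

The closest earlier work is that of Asakura--Saito \cite{AS07}. They showed that the boundary map on $\mathrm{CH}^2(-,1)$ can fail to be rationally surjective for generic surfaces with good reduction, and the idea of obstructing $p$-adic liftings by transcendental moduli is theirs. Our vanishing statement, Proposition \ref{vanishing}, is an instance of Nori's method \cite{Nor93}, which Green--Griffiths \cite{GG02} applied to $K_2$ of a general curve. To produce the formal liftings we play this vanishing against a parity argument, which avoids any computation with period isomorphisms. The positive result for one-cycles rests on Yamashita's Lefschetz $(1,1)$-theorem \cite{Yam11} and on Ito's case of the weight-monodromy conjecture \cite{Ito04}. The special member is treated with the Eisenstein symbol \cite{SS91}.

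\subsection{Conventions}
The scheme $X$ is always projective and strictly semistable, with geometrically connected generic fibre. A \emph{stratum} of $Y$ is a non-empty intersection of irreducible components. We fix a prime $\ell\neq p$, and $\ell$-adic cohomology is continuous \'{e}tale cohomology. We write $I_K\subset G_K$ for the inertia group and $\overline{H}^{m}=H^{m}(X_{\overline{K}},\Ql)$.

\section{Log-motivic cohomology and formal lifting}\label{section groups}

\subsection{The groups}
\ \par

Let $\DM(-)$ denote Beilinson motives with their six operations \cite[\S14--15]{CD19}. For a variety $f:Z\rightarrow\Spec F$ over a field put $h(Z)=f_{\ast}\Q$. Let $\iota:Y\hookrightarrow X$ and $j:X_K\hookrightarrow X$ be the two immersions, and set
\begin{equation*}
H^{i}_{\log}(Y,\Q(n)):=\mathrm{Hom}_{\DM(Y)}(\Q,\iota^{\ast}j_{\ast}\Q(n)[i])\,.
\end{equation*}
These groups form a bigraded ring. Applying $\iota^{\ast}$ gives the ring homomorphism $\spe$, and there is also a ring homomorphism from $H^{\ast}(Y,\Q(\ast))$.

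Let $\chi:\DM(K)\rightarrow\DM(k)$ be the functor $\iota^{\ast}j_{\ast}$ for $\Spec\cO_K$. For $M$ in $\DM(K)$ put $H^{i}_{\log}(M,n)=\mathrm{Hom}(\Q,\chi M(n)[i])$. Proper base change gives
\begin{equation}\label{base change}
H^{i}_{\log}(Y,\Q(n))=H^{i}_{\log}(h(X_K),n)\,,
\end{equation}
so any decomposition of the motive of $X_K$ decomposes the map $\spe$.

The $\ell$-adic realization of constructible motives commutes with the six operations \cite[\S7.2]{CD16}. Since $\cO_K$ is henselian we obtain multiplicative maps
\begin{equation*}
r_{\ell}:H^{i}_{\log}(Y,\Q(n))\rightarrow H^{i}(Y,\iota^{\ast}Rj_{\ast}\Ql(n))=H^{i}(X_K,\Ql(n))\,,
\end{equation*}
and $r_{\ell}\circ\spe$ is the usual cycle class map.

\subsection{Formal lifting}
\ \par

Let $X_m=X\otimes\cO_K/\mathfrak{m}_K^{m}$ and $K^{\cont}(X)=\mathrm{holim}_m K(X_m)$, using non-connective $K$-theory. Let $K^{\cont}(X_K)$ and $K^{\log}(Y)$ be the cofibres of the maps from $K(X\text{ on }Y)$ to $K^{\cont}(X)$ and to $K(Y)$. By construction the square
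\begin{equation}\label{square}
\begin{CD}
K^{\cont}(X) @>>> K^{\cont}(X_K)\\
@VVV @VVV\\
K(Y) @>>> K^{\log}(Y)
\end{CD}
\end{equation}
is homotopy cartesian. As $Y$ has characteristic $p$ we have $K(Y)_{\Q}=KH(Y)_{\Q}$ \cite{Wei89}. Homotopy $K$-theory is represented by $\mathrm{KGL}$ \cite{Cis13}, and $\mathrm{KGL}_{\Q}=\bigoplus_n\Q(n)[2n]$ \cite[\S14.1]{CD19}. The triangle $\iota^{!}\rightarrow\iota^{\ast}\rightarrow\iota^{\ast}j_{\ast}j^{\ast}$ therefore gives
\begin{equation}\label{weights}
K^{\log}_{m}(Y)_{\Q}=\bigoplus_{n}H^{2n-m}_{\log}(Y,\Q(n))\,.
\end{equation}

\begin{defn}
A class $z\in H^{i}_{\log}(Y,\Q(n))$ \emph{lifts formally} if, under \eqref{weights}, it lies in the image of $K^{\cont}_{2n-i}(X_K)_{\Q}$. It is \emph{algebraic} if it lies in the image of $\spe$.
\end{defn}

Algebraic classes lift formally, because $K(X_K)\rightarrow K^{\log}(Y)$ factors through $K^{\cont}(X_K)$. We shall use the following known results. The Hyodo--Kato Chern character $\mathrm{ch}_{\mathrm{HK}}$ is regarded as a ring homomorphism from $K_0(Y)_{\Q}$ to $\bigoplus_r H^{2r}_{\mathrm{dR}}(X_K/K)$ through the Hyodo--Kato isomorphism.

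\begin{thm}\label{known}
\
\begin{enumerate}[\upshape a)]
\item \textup{(\cite{Bei14}, \cite{AMMN22}, \cite[\S2 and \S4]{BLMP})} The fibre of $K^{\cont}(X)_{\Q}\rightarrow K(Y)_{\Q}$ is the suspension of the cyclic homology of $X_K/K$, functorially in $X$. Its $(m-1)$-st homotopy group is
\begin{equation*}
\mathrm{Ob}_m=\bigoplus_{r}\mathbb{H}^{2r-m}(X_K,\Omega^{<r}_{X_K/K})\,.
\end{equation*}
\item \textup{(\cite[Theorem B]{BLMP})} A class $x\in K_0(Y)_{\Q}$ lifts to $K_0^{\cont}(X)_{\Q}$ if and only if $\mathrm{ch}_{\mathrm{HK}}(x)\in\bigoplus_r\Fil^{r}H^{2r}_{\mathrm{dR}}(X_K/K)$.
\item \textup{(\cite[Theorem 0.1]{Yam11})} A class in $\mathrm{Pic}(Y)_{\Q}$ lifts to $\mathrm{Pic}(X)_{\Q}$ if and only if its first Hyodo--Kato Chern class lies in $\Fil^{1}H^{2}_{\mathrm{dR}}(X_K/K)$.
\end{enumerate}
\end{thm}

Since $X$ is regular we have $K_{-1}(X\text{ on }Y)=0$. Hence
\begin{equation}\label{onto}
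H^{2n}(Y,\Q(n))\rightarrow H^{2n}_{\log}(Y,\Q(n))
\end{equation}
is surjective, and each $z$ of bidegree $(2n,n)$ is the image of some $x\in K_0(Y)_{\Q}$. By \eqref{square} and Theorem \ref{known}b), $z$ lifts formally if and only if $\mathrm{ch}_{\mathrm{HK}}(x)$ lies in the Hodge filtration, for one and hence for every choice of $x$. We then say that $z$ is \emph{Hodge}.

Most of our formal liftings will come from the following observation.

\begin{lemma}\label{parity}
Let $\sigma$ be an $\cO_K$-automorphism of $X$ which acts on $H^{b}(X_K,\Omega^{a})$ by $(-1)^{a+b}$ for all $a,b$. Then every $z\in H^{i}_{\log}(Y,\Q(n))$ with $\sigma^{\ast}z=(-1)^{i-1}z$ lifts formally.
\end{lemma}
\begin{proof}
Put $m=2n-i$. By \eqref{square} and Theorem \ref{known}a) there is a $\sigma$-equivariant exact sequence
\begin{equation*}
K^{\cont}_{m}(X_K)_{\Q}\rightarrow K^{\log}_{m}(Y)_{\Q}\rightarrow\mathrm{Ob}_m\,.
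\end{equation*}
The group $\mathrm{Ob}_m$ is filtered by subquotients of the $H^{b}(X_K,\Omega^{a})$ with $a+b\equiv i \bmod 2$. So $(-1)^{i-1}$ is not an eigenvalue of $\sigma$ on it, and $z$ maps to zero.
\end{proof}

\subsection{Totally degenerate reduction}
\ \par

A motive over $k$ is \emph{Tate} if it lies in the thick subcategory of $\DM(k)$ generated by the $\Q(n)$. We say that $X$ is \emph{totally degenerate} if $h(Z)$ is Tate for every stratum $Z$ of $Y$. This is close to the notion of Raskind--Xarles \cite{RX07}, but no Hodge index condition is imposed.

\begin{prop}\label{comparison}
Let $k$ be finite and $X$ totally degenerate. Then $G_k$ acts semisimply on $H^{i}(X_{K^{\mathrm{nr}}},\Ql)$, and $r_{\ell}$ induces an isomorphism
\begin{equation*}
H^{i}_{\log}(Y,\Q(n))\otimes\Ql\cong H^{i}(X_{K^{\mathrm{nr}}},\Ql(n))^{G_k}\,.
\end{equation*}
In particular there is an exact sequence
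\begin{equation}\label{ell sequence}
0\rightarrow\bigl(\overline{H}^{i-1}(n-1)_{I_K}\bigr)^{G_k}\rightarrow H^{i}_{\log}(Y,\Q(n))\otimes\Ql\rightarrow\overline{H}^{i}(n)^{G_K}\rightarrow 0\,.
\end{equation}
The same holds for every direct summand of $h(X_K)$.
\end{prop}
\begin{proof}
Let $g:Y\rightarrow\Spec k$ be the structure map. There is an exact triangle $g_{\ast}\iota^{!}\Q\rightarrow g_{\ast}\Q\rightarrow\chi h(X_K)$. By Mayer--Vietoris for the covering of $Y$ by its components, and absolute purity for the strata in $X$, the first two terms are successive extensions of twists and shifts of motives of strata. So $\chi h(X_K)$ is Tate.

By Quillen's computation of the $K$-theory of finite fields, $\mathrm{Hom}_{\DM(k)}(\Q,\Q(a)[b])$ vanishes unless $a=b=0$. Every Tate motive over $k$ is therefore a finite direct sum of objects $\Q(a)[b]$, and for these the first two assertions are clear. We get \eqref{ell sequence} by taking $G_k$-invariants in the Hochschild--Serre sequence for $I_K$.
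\end{proof}

\begin{cor}\label{range}
Let $k$ be finite and $X$ totally degenerate. Then $H^{i}_{\log}(Y,\Q(n))=0$ unless $0\leq n\leq d+1$ and $n\leq i\leq n+d$. All classes of bidegree $(1,1)$ or $(2d+1,d+1)$ are algebraic.
\end{cor}
\begin{proof}
By the weight spectral sequence \cite{RZ82}, the weights of $\overline{H}^{m}$ lie between $\max(0,2m-2d)$ and $\min(2m,2d)$. The right term of \eqref{ell sequence} can thus be non-zero only if $0\leq n\leq d$ and $n\leq i\leq n+d$, and the left term only if $1\leq n\leq d+1$ and $n\leq i\leq n+d$.

The inertia invariants of $\overline{H}^{1}$ have weights at most $1$, by Grothendieck's theory of semistable abelian varieties, and $\overline{H}^{2d+1}=0$. So in the two stated bidegrees the right term of \eqref{ell sequence} vanishes and the left term has dimension one. The groups are spanned by $\spe(\pi)$ and $\spe(\pi\cdot c^{d})$, where $\pi$ is a uniformizer and $c$ is an ample class.
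\end{proof}

\section{Divisors, zero-cycles and one-cycles}

The first proposition needs no assumption on $k$ or on the strata.

\begin{prop}\label{extreme}
Every Hodge class in $H^{2n}_{\log}(Y,\Q(n))$ with $n\in\{0,1,d\}$ is algebraic.
\end{prop}
\begin{proof}
We use the surjection \eqref{onto}. For $n=0$ its source is $\Q$.

The group $K_0(Y)$ is generated by vector bundles, and the weight one component of the class of a bundle is the first Chern class of its determinant. Hence $\mathrm{Pic}(Y)_{\Q}\rightarrow H^{2}(Y,\Q(1))$ is surjective. The image of a line bundle $M$ corresponds to $\log[M]\in K_0(Y)_{\Q}$, whose Hyodo--Kato Chern character is $c_1(M)$. The case $n=1$ now follows from Theorem \ref{known}c).

For $n=d$ let $U$ be the smooth locus of $Y$ and $Z=Y\setminus U$, and consider the exact sequence
\begin{equation*}
H^{2d}_{c}(U,\Q(d))\rightarrow H^{2d}(Y,\Q(d))\rightarrow H^{2d}(Z,\Q(d))\,.
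\end{equation*}
The scheme $Z$ is a disjoint union of locally closed subsets $T$, each the complement of a strict normal crossings divisor in a smooth projective variety of some dimension $e\leq d-1$. The $a$-fold intersections of the components of this divisor have dimension $e-a$, so their cohomology with coefficients in $\Q(d)$ vanishes in degrees greater than $d+e-a$. Hence $H^{i}_{c}(T,\Q(d))=0$ for $i>d+e$, and $H^{2d}(Z,\Q(d))=0$.

By duality, $H^{2d}_{c}(U,\Q(d))$ is the zeroth rational Suslin homology of $U$, which is spanned by closed points. By Hensel's lemma a closed point of $U$ is the special fibre of a closed subscheme of $X$ which is finite \'{e}tale over $\cO_K$. That subscheme meets $Y$ transversally, so the class of its generic fibre specializes to the class of the point.
\end{proof}

For one-cycles we need a hard Lefschetz property of the log-motivic groups. The only possible obstruction is the left term of \eqref{ell sequence}, and the next lemma removes it.

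\begin{lemma}\label{degree three}
Let $k$ be finite, $X$ totally degenerate and $d\geq 3$. Then the weights of $(\overline{H}^{3})^{I_K}$ are at most $3$.
\end{lemma}
\begin{proof}
Ito \cite{Ito04} proved the weight-monodromy conjecture for threefolds with a projective strictly semistable model such that the Picard number of each component of the special fibre equals its second $\ell$-adic Betti number. We reduce to this case.

After a finite unramified extension of $K$, Bertini's theorem gives a linear subspace of codimension $d-3$ over $k$ which meets every stratum transversally. Any lifting of it cuts out a strictly semistable $X'\subset X$ of relative dimension $3$. The motive of each component of $Y$ is a sum of objects $\Q(a)[b]$, so its second cohomology is spanned by divisor classes. By the weak Lefschetz theorem the same is true for the components of the special fibre of $X'$. Ito's theorem then shows that $H^{3}(X'_{\overline{K}},\Ql)^{I_K}$ has weights at most $3$. By weak Lefschetz again, $\overline{H}^{3}$ injects into $H^{3}(X'_{\overline{K}},\Ql)$.
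\end{proof}

\begin{thm}\label{one-cycles}
Let $k$ be finite and $X$ totally degenerate. Then every Hodge class in $H^{2d-2}_{\log}(Y,\Q(d-1))$ is algebraic.
\end{thm}
\begin{proof}
By Proposition \ref{extreme} we may assume $d\geq3$. Let $L$ be an ample line bundle on $X$ and $c=c_1(L)$. We claim that
\begin{equation}\label{lefschetz}
c^{d-2}:H^{2}_{\log}(Y,\Q(1))\rightarrow H^{2d-2}_{\log}(Y,\Q(d-1))
\end{equation}
is surjective. By Poincar\'{e} duality $\overline{H}^{2d-3}(d-2)_{I_K}$ is dual to $\overline{H}^{3}(2)^{I_K}$, which has negative weights by Lemma \ref{degree three}. So \eqref{ell sequence} identifies the target of \eqref{lefschetz}, tensored with $\Ql$, with $\overline{H}^{2d-2}(d-1)^{G_K}$. The source, tensored with $\Ql$, surjects onto $\overline{H}^{2}(1)^{G_K}$. The claim follows from the hard Lefschetz theorem for $X_{\overline{K}}$.

Now let $z$ be Hodge. After replacing $z$ by a multiple we can write $z=c^{d-2}\cdot c_1(M)$ with $M\in\mathrm{Pic}(Y)$. Then $z$ is the image of $x=(\log[L|_Y])^{d-2}\cdot\log[M]\in K_0(Y)_{\Q}$, and therefore
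\begin{equation*}
\mathrm{ch}_{\mathrm{HK}}(x)=c^{d-2}\cdot c_1(M)\in\Fil^{d-1}H^{2d-2}_{\mathrm{dR}}(X_K/K)\,.
\end{equation*}
In characteristic zero $c^{d-2}$ induces an isomorphism
\begin{equation*}
H^{2}_{\mathrm{dR}}(X_K/K)/\Fil^{1}\cong H^{2d-2}_{\mathrm{dR}}(X_K/K)/\Fil^{d-1}\,.
\end{equation*}
So the Hyodo--Kato class of $M$ lies in $\Fil^{1}$. By Theorem \ref{known}c) a power of $M$ lifts to $X$, and $z$ is algebraic.
\end{proof}

\section{Products of Mumford curves}

In this section $K=\Q_p$. We construct the family of examples and compute its log-motivic cohomology. We then determine which classes are algebraic, first on a very general member and then on a special one.

\subsection{An equivariant semistable model}\label{model}
\ \par

Consider the stable curve of genus two over $\F_p$ obtained by gluing two projective lines at $0$, $1$ and $\infty$. Its universal deformation ring is $\Z_p[[u_1,u_2,u_3]]$, where the $\nu$-th node deforms to $xy=u_{\nu}$ \cite{DM69}. Put $D=(p^{2}\Z_p^{\times})^{3}$. A point of $D$ gives a stable curve over $\Z_p$ with smooth generic fibre $C$. Blowing up the three nodes gives a strictly semistable model $\mathcal{C}$, whose special fibre consists of five projective lines meeting in rational points. Let $A\subset\mathcal{C}$ be the sum of the two non-exceptional lines. Exactly one branch at each node of the special fibre belongs to $A$. The hyperelliptic involution of $C$ extends to $\mathcal{C}$ and preserves $A$.

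A point $u\in D^{d}$ gives $d$ such pairs $(\mathcal{C}_{\alpha},A_{\alpha})$. Let $P$ be the product of the $\mathcal{C}_{\alpha}$ over $\Z_p$, and let $\mathcal{I}_{\alpha}\subset\cO_P$ be the ideal of the inverse image of $A_{\alpha}$. Define $X=X(u)$ to be the blow-up of $P$ in
\begin{equation*}
\prod_{\alpha<\beta}(\mathcal{I}_{\alpha}+\mathcal{I}_{\beta})\,.
\end{equation*}
This is a variant of the desingularization of Gross--Schoen \cite{GS95}. Its generic fibre is $C_1\times\cdots\times C_d$. The hyperelliptic involutions $\sigma_1,\ldots,\sigma_d$ act on $X$, and $\sigma=\sigma_1\cdots\sigma_d$ satisfies the hypothesis of Lemma \ref{parity}.

\begin{lemma}
The scheme $X$ is strictly semistable and totally degenerate.
\end{lemma}
\begin{proof}
The special fibre of $P$ is the disjoint union of the subsets $T=\prod T_{\alpha}$, where each $T_{\alpha}$ is a node or a component with its nodes removed. Fix $T$ and renumber so that $T_{\alpha}$ is a node exactly for $\alpha\leq r$. If $r=0$ then $X=P$ is smooth near $T$, so suppose $r\geq1$.

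Near $T$ the ideal $\mathcal{I}_{\alpha}$ with $\alpha>r$ is $(1)$ or $(p)$. Every $\mathcal{I}_{\beta}$ is invertible and contains $p$, so $\mathcal{I}_{\alpha}+\mathcal{I}_{\beta}$ is already invertible for such $\alpha$. Only the first $r$ factors are therefore modified. Near the point in question their product is \'{e}tale over the spectrum of
\begin{equation*}
\Z_p[x_1,y_1,\ldots,x_r,y_r]/(x_1y_1-p,\ldots,x_ry_r-p)\,,
\end{equation*}
with $\mathcal{I}_{\alpha}=(x_{\alpha})$. On the blow-up the $x_{\alpha}$ are locally totally ordered by divisibility. The chart on which $x_1\mid x_2\mid\cdots\mid x_r$ has coordinates $t_1=x_1$, $t_{\alpha}=x_{\alpha}/x_{\alpha-1}$ for $2\leq\alpha\leq r$, and $t_{r+1}=y_r$, with the single relation $t_1\cdots t_{r+1}=p$. So $X$ is strictly semistable.

The modification is toric in these coordinates. Hence the inverse image of $T$ is a disjoint union of locally closed subsets $T\times\Gm^{b}$, and every stratum of $Y$ is a union of such subsets. Each $T$ is a product of projective lines with rational points removed. So the motives with compact support of these subsets are Tate, and so are the motives of the strata.
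\end{proof}

\subsection{The log-motivic cohomology of the product}
\ \par

Let $h^{1}(C_{\alpha})$ be the summand of $h(C_{\alpha})$ on which $\sigma_{\alpha}=-1$. Its complement is $\Q\oplus\Q(-1)[-2]$, generated by $1$ and the canonical class $\theta_{\alpha}$. For subsets $I,J$ of $\{1,\ldots,d\}$ put
\begin{equation*}
M_I=\bigotimes_{\alpha\in I}h^{1}(C_{\alpha}),\qquad V_I=\bigotimes_{\alpha\in I}H^{1}(C_{\alpha,\overline{K}},\Ql),\qquad\theta_J=\prod_{\alpha\in J}\theta_{\alpha}\,.
\end{equation*}
By \eqref{base change} we have
\begin{equation}\label{kunneth}
H^{i}_{\log}(Y,\Q(n))=\bigoplus_{I\cap J=\emptyset}H^{i-2|J|}_{\log}(M_I,n-|J|)\cdot\theta_J\,,
\end{equation}
and $\sigma$ acts on the summand $(I,J)$ by $(-1)^{|I|}$. The motivic and $\ell$-adic cohomology of $X_K$ decompose in the same way, compatibly with $\spe$ and $r_{\ell}$.

\begin{lemma}\label{computation}
Let $m=|I|$. The group $H^{i}_{\log}(M_I,n)$ is non-zero exactly in the following cases:
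\begin{enumerate}[\upshape (i)]
\item $i=m$ and $0\leq n\leq m/2$, where it embeds in $V_I(n)^{G_K}$;
\item $i=m+1$ and $m/2+1\leq n\leq m+1$, where it embeds in $H^{1}(I_K,V_I(n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Jacobian of $C_{\alpha}$ has split toric reduction. The Weil--Deligne representation of $H^{1}(C_{\alpha,\overline{K}},\Ql)$ is therefore the sum of two copies of the representation $\mathrm{St}$ with subobject $\Ql$, quotient $\Ql(-1)$ and non-zero monodromy. By the Clebsch--Gordan formula, $V_I$ is a sum of copies of $(\Sym^{m-2b}\mathrm{St})(-b)$ with $0\leq b\leq m/2$, and every such $b$ occurs. This summand has inertia invariants $\Ql(-b)$ and inertia coinvariants $\Ql(b-m)$. Now apply Proposition \ref{comparison}.
\end{proof}

\begin{prop}\label{formal}
Let $X=X(u)$ with $u\in D^{d}$ arbitrary.
\begin{enumerate}[\upshape a)]
\item Every class in $H^{i}_{\log}(Y,\Q(n))$ with $i<2n$ lifts formally.
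\item If $n\geq0$ and $2n<i\leq n+d$, then some non-zero class in $H^{i}_{\log}(Y,\Q(n))$ lifts formally.
\end{enumerate}
\end{prop}
\begin{proof}
a) In \eqref{kunneth}, case (i) of Lemma \ref{computation} contributes only to bidegrees with $i\geq 2n$. So for $i<2n$ every non-zero summand has $i=|I|+1+2|J|$. Hence $\sigma$ acts by $(-1)^{i-1}$, and Lemma \ref{parity} applies.

b) Let $Y_{\alpha}$ be the special fibre of $\mathcal{C}_{\alpha}$. The group $H^{1}(Y_{\alpha},\Q(0))\subset K_{-1}(Y_{\alpha})_{\Q}$ is the first cohomology of the dual graph, and it embeds in $H^{1}(C_{\alpha,\overline{K}},\Ql)$. Choose a non-zero element $a_{\alpha}$ in it. For a curve we have $\mathrm{Ob}_{-1}=0$, so $a_{\alpha}$ lifts to $K_{-1}^{\cont}(\mathcal{C}_{\alpha})_{\Q}$.

Since $i-n\leq d$, there are disjoint $I,J$ with $|I|=i-2n$ and $|J|=n$. The class $\theta_J\prod_{\alpha\in I}a_{\alpha}$ has bidegree $(i,n)$. It lifts formally, because each factor lifts to the ring $K_{\ast}^{\cont}(X)_{\Q}$. Its image in $\overline{H}^{i}(n)$ is non-zero by the K\"{u}nneth formula.
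\end{proof}

\subsection{A very general member}
\ \par

We call $u\in D^{d}$ \emph{very general} if the map $\Spec\Q_p\rightarrow\mathcal{M}_{2,\Q}^{d}$ classifying $(C_1,\ldots,C_d)$ is dominant. The set $D^{d}$ is open in the $\Q_p$-points of an \'{e}tale chart of $\mathcal{M}_{2,\Q}^{d}$, and this chart has only countably many closed subvarieties over $\Q$. So all $u$ outside a set of measure zero are very general.

In the next proposition a superscript minus denotes the part on which each hyperelliptic involution acts by $-1$.

\begin{prop}\label{vanishing}
Let $F$ be a field of characteristic zero and $m\geq1$. Let $C_1,\ldots,C_m$ be curves of genus two over $F$ whose classifying map $\Spec F\rightarrow\mathcal{M}_{2,\Q}^{m}$ is dominant, and let $Z$ be their product. Then the cycle class map
\begin{equation*}
H^{i}(Z,\Q(n))^{-}\rightarrow H^{i}(Z,\Ql(n))^{-}
\end{equation*}
is zero if $i=m$, and also if $i=m+1$ and $n\geq2$.
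\end{prop}
\begin{proof}
Let $\xi$ be a class in the source. By continuity of motivic cohomology, the curves and $\xi$ descend to a smooth affine $\Q$-scheme $S=\Spec R$ with $R\subset F$. Write $f:\mathcal{Z}\rightarrow S$ for the product of the $m$ families of curves, and $\xi\in H^{i}(\mathcal{Z},\Q(n))^{-}$ for the descended class. After shrinking $S$ we may assume that $S\rightarrow\mathcal{M}_{2,\Q}^{m}$ is smooth. It suffices to prove that the $\ell$-adic class of $\xi$ on $\mathcal{Z}$ vanishes.

The minus part of $Rf_{\ast}\Ql$ is $\mathcal{V}[-m]$, where $\mathcal{V}$ is the tensor product of the first cohomology sheaves of the $m$ families. So the class of $\xi$ lies in $H^{i-m}(S,\mathcal{V}(n))$. On each component of $S_{\mathbb{C}}$ the monodromy group has finite index in $\mathrm{Sp}_4(\Z)^{m}$, because the classifying map is dominant. Hence $H^{0}(S_{\mathbb{C}},\mathcal{V})=0$, which settles the case $i=m$. By inflation-restriction it also shows that $H^{1}(S,\mathcal{V}(n))$ injects into $H^{1}(S_{\mathbb{C}},\mathcal{V}(n))$.

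Let $i=m+1$ and $n\geq2$. By the comparison theorems it remains to show that the de Rham class of $\xi$ on $\mathcal{Z}_{\mathbb{C}}$ vanishes, and from now on we work over $\mathbb{C}$. This class lies in the $n$-th step of the Hodge filtration, so it comes from $\mathbb{H}^{m+1}(\mathcal{Z},\Omega^{\geq n}_{\mathcal{Z}})^{-}$. We shall prove that
\begin{equation}\label{hodge vanishing}
H^{m+1-r}(\mathcal{Z},\Omega^{r}_{\mathcal{Z}})^{-}=0\qquad\text{for all }r\geq2\,.
\end{equation}

Filter $\Omega^{r}_{\mathcal{Z}}$ with graded pieces $f^{\ast}\Omega^{s}_S\otimes\Omega^{r-s}_{\mathcal{Z}/S}$. The sheaf $\mathcal{H}^{a,b}=(R^{b}f_{\ast}\Omega^{a}_{\mathcal{Z}/S})^{-}$ vanishes unless $a+b=m$, so only $s=1$ contributes to the group in \eqref{hodge vanishing}. As $S$ is affine, that group vanishes if the Kodaira--Spencer complex
\begin{equation}\label{koszul}
\mathcal{H}^{r,m-r}\rightarrow\mathcal{H}^{r-1,m-r+1}\otimes\Omega^{1}_S\rightarrow\mathcal{H}^{r-2,m-r+2}\otimes\Omega^{2}_S
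\end{equation}
is exact. This is a complex of vector bundles, and it is enough to check exactness on the fibre at each closed point of $S$.

At such a point let $U_{\alpha}$ be the space of regular one-forms on the $\alpha$-th curve. In genus two the tangent space $T_{\alpha}$ to $\mathcal{M}_2$ is $(\Sym^{2}U_{\alpha})^{\vee}$. It acts on the Hodge cohomology $U_{\alpha}\oplus U_{\alpha}^{\vee}$ as the space of all symmetric maps $U_{\alpha}\rightarrow U_{\alpha}^{\vee}$. Split the tangent space of $S$ as $T_0\oplus T_1\oplus\cdots\oplus T_m$, where $T_0$ is the relative tangent space of the classifying map. Form the Koszul complexes
\begin{equation*}
B_{\alpha}^{\bullet}=(U_{\alpha}\oplus U_{\alpha}^{\vee})\otimes\textstyle\bigwedge^{\bullet}T_{\alpha}^{\vee}\,,\qquad B^{\bullet}=\bigwedge^{\bullet}T_0^{\vee}\otimes B_1^{\bullet}\otimes\cdots\otimes B_m^{\bullet}\,,
\end{equation*}
with zero differential on the first factor of $B^{\bullet}$. Give $U_{\alpha}$ and all cotangent vectors weight $1$, and give $U_{\alpha}^{\vee}$ weight $0$. The differentials preserve weights, and the fibre of \eqref{koszul} is the weight $r$ part of $B^{0}\rightarrow B^{1}\rightarrow B^{2}$.

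We have $H^{0}(B_{\alpha}^{\bullet})=U_{\alpha}^{\vee}$, which has weight $0$. The term $B^{1}_{\alpha}$ has weights $1$ and $2$. A cocycle of weight $2$ is a linear map $\gamma:T_{\alpha}\rightarrow U_{\alpha}$ such that $\tau(\gamma(\tau'))=\tau'(\gamma(\tau))$ for all $\tau,\tau'\in T_{\alpha}$. Take $\tau=\lambda^{2}$ and $\tau'=\mu^{2}$ for linearly independent $\lambda,\mu\in U_{\alpha}^{\vee}$. Then
\begin{equation*}
\lambda(\gamma(\mu^{2}))\,\lambda=\mu(\gamma(\lambda^{2}))\,\mu\,,
\end{equation*}
so $\gamma(\mu^{2})$ is killed by every $\lambda$ not proportional to $\mu$. These $\lambda$ span $U_{\alpha}^{\vee}$, and the squares $\mu^{2}$ span $T_{\alpha}$. Thus $\gamma=0$, and $H^{1}(B_{\alpha}^{\bullet})$ is concentrated in weight $1$. By the K\"{u}nneth formula so is $H^{1}(B^{\bullet})$. Hence \eqref{koszul} is exact for $r\geq2$.
\end{proof}

\begin{prop}\label{general member}
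Let $u$ be very general. Then the algebraic classes on $X(u)$ are exactly the linear combinations of the classes $\theta_J$ and $\spe(p)\cdot\theta_J$.
\end{prop}
\begin{proof}
These classes are algebraic, and they span the summands of \eqref{kunneth} with $I=\emptyset$. Let $m=|I|\geq1$. By Lemma \ref{computation} the group $H^{i}_{\log}(M_I,n)$ vanishes unless $i=m$, or $i=m+1$ and $n\geq2$, and $r_{\ell}$ is injective on it. In both cases $r_{\ell}\circ\spe=0$ by Proposition \ref{vanishing}.
\end{proof}

\subsection{A special member}
\ \par

The next proposition is not needed for the main theorems. Since very general parameters are dense in $D^{d}$, it shows that an arbitrarily small change of $X$ can destroy the algebraicity of a class while its formal liftability persists.

\begin{prop}\label{special member}
There is a $u\in D^{d}$ such that every class in $H^{i}_{\log}(Y,\Q(n))$ with $i\leq2n$ is algebraic on $X(u)$.
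\end{prop}
\begin{proof}
Consider the principally polarized abelian surface $\Gm^{2}/\Lambda$ over $\Q_p$ with period matrix $\left(\begin{smallmatrix}p^{4}&p^{2}\\p^{2}&p^{4}\end{smallmatrix}\right)$. Its monodromy pairing $\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$ is an indecomposable lattice, so the surface is the Jacobian of a curve $C$ over $\Q_p$. This curve has stable reduction. The only stable graph of genus two with this cycle pairing has two vertices joined by three edges of length $2$. The automorphism group of this graph acts faithfully on its first homology, and the toric reduction is split, so $G_{\F_p}$ acts trivially on the graph. Thus $C$ comes from a point of $D$, and we take all the $C_{\alpha}$ equal to $C$.

The lattice $\Lambda$ has finite index in $(p^{\Z})^{2}$. So the Jacobian of $C$ is isogenous to $E\times E$, where $E=\Gm/p^{e\Z}$ for any $e\geq1$. Put $N=h^{1}(E)[1]$, whose isomorphism class does not depend on $e$. Since $\bigwedge^{2}N=\Q(-1)$ and $\bigwedge^{3}N=0$, the motive $h(X_K)$ is a direct sum of motives $(\Sym^{r}N)(-b)[-r-2b]$. As in Lemma \ref{computation}, such a summand contributes a line in each of the bidegrees
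\begin{equation*}
(r+2b,\,b)\qquad\text{and}\qquad(r+1+2b,\,r+1+b)\,,
\end{equation*}
and nothing else. For $r=0$ both lines are algebraic. For $r\geq1$ only the second has $i\leq2n$. It remains to find an algebraic generator of the line $H^{1}_{\log}(\Sym^{r}N,r+1)=H^{1}_{\log}(N^{\otimes r},r+1)$.

The point $p\in E(\Q_p)$ has order $e$. Let $\varepsilon\in H^{r+1}(E^{r},\Q(r+1))$ be the Eisenstein symbol of the divisor $(p)-(1)$. By the main theorem of \cite{SS91}, its residue along the identity component $\Gm^{r}$ of the special fibre of the N\'{e}ron model is a non-zero multiple of
\begin{equation*}
\bigl(B_{r+2}(1/e)-B_{r+2}(0)\bigr)\cdot\{t_1,\ldots,t_r\}\,,
\end{equation*}
where $B_{r+2}$ is the Bernoulli polynomial. Choose $e\geq2$ so that this is non-zero. The symbol has non-zero class in the geometric $\ell$-adic cohomology of $\Gm^{r}$, and it changes sign under inversion of each coordinate. So the component of $\varepsilon$ in $h^{1}(E)^{\otimes r}$ has non-zero $\ell$-adic class over $K^{\mathrm{nr}}$, and its specialization is non-zero.
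\end{proof}

\section{The algebraization problem}

We can now assemble the two main results.

\begin{thm}\label{main finite}
Let $K/\Q_p$ be finite and let $X$ be totally degenerate of relative dimension $d$.
\begin{enumerate}[\upshape a)]
\item $H^{i}_{\log}(Y,\Q(n))=0$ unless $0\leq n\leq d+1$ and $n\leq i\leq n+d$.
\item Every class which lifts formally is algebraic if $(i,n)$ is one of
\begin{equation*}
(0,0),\quad (1,1),\quad (2,1),\quad (2d-2,d-1),\quad (2d,d),\quad (2d+1,d+1)\,.
\end{equation*}
\item Let $X=X(u)$ with $u$ very general. In every other bidegree of the range \textup{a)} with $i\neq2n$ there is a class which lifts formally and is not algebraic.
\end{enumerate}
\end{thm}
\begin{proof}
Parts a) and b) are Corollary \ref{range}, Proposition \ref{extreme} and Theorem \ref{one-cycles}.

For c), suppose first that $i>2n$. Then $H^{i}(X_K,\Q(n))=0$, and Proposition \ref{formal}b) gives the required class.

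Now let $i<2n$, and put $q=i-n$. Thus $0\leq q<n\leq d+1$, and $(q,n)$ is neither $(0,1)$ nor $(d,d+1)$. By Propositions \ref{formal}a) and \ref{general member} it suffices to find a non-zero summand of \eqref{kunneth} with $I\neq\emptyset$.

If $n\geq q+2$, take $|J|=q$ and $|I|=m=n-q-1$. This is possible because $|I|+|J|=n-1\leq d$. The summand is $H^{m+1}_{\log}(M_I,m+1)$.

If $n=q+1$, then $1\leq q\leq d-1$. Take $|J|=q-1$ and $|I|=2$. The summand is $H^{3}_{\log}(M_I,2)$.

Both groups are non-zero by Lemma \ref{computation}(ii).
\end{proof}

\begin{thm}\label{main perfect}
If $n\in\{0,1,d\}$, every Hodge class in $H^{2n}_{\log}(Y,\Q(n))$ is algebraic, for all $K$ and $X$. If $2\leq n\leq d-1$ and $k'$ is the perfect closure of $\F_p(t)$, there is a totally degenerate $X'$ of relative dimension $d$ over $W(k')$ with a Hodge class of bidegree $(2n,n)$ which is not algebraic.
\end{thm}
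\begin{proof}
The first assertion is Proposition \ref{extreme}. For the second let $X=X(u)$ over $\Z_p$ with $u$ very general. Put $X'=X\otimes W(k')$ and $K'=W(k')[1/p]$, and let $Y'$ be the special fibre of $X'$.

Let $I=\{1,2,3\}$ and $J=\{4,\ldots,n+1\}$. By Lemma \ref{computation}(i) there is a class $a\in H^{3}_{\log}(M_I,1)$ with non-zero image $\overline{a}\in V_I(1)^{G_{\Q_p}}$. Pull it back to $Y'$ and set
\begin{equation*}
z=\spe([t])\cdot a\cdot\theta_J\in H^{2n}_{\log}(Y',\Q(n))\,,
\end{equation*}
where $[t]\in K'^{\times}$ is the Teichm\"{u}ller representative. We have $\sigma^{\ast}z=-z$. So $z$ lifts formally by Lemma \ref{parity}, that is, $z$ is Hodge.

The class $r_{\ell}(z)$ lies in the summand $H^{1}(K',V_I(2))\cdot\theta_J$ of $H^{2n}(X'_{K'},\Ql(n))$. There it is the image of $\kappa(t)\cup\overline{a}$ under the injective inflation map
\begin{equation*}
H^{1}\bigl(k',V_I(2)^{I_{K'}}\bigr)\hookrightarrow H^{1}(K',V_I(2))\,,
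\end{equation*}
where $\kappa(t)\in H^{1}(k',\Ql(1))$ is the Kummer class. This class is non-zero, as one sees from the valuation at $t=0$. The inertia invariants of $V_I(1)$ are the same over $K'$ as over $\Q_p$, and they form a semisimple $G_{\F_p}$-module by Proposition \ref{comparison}. So $\Ql\cdot\overline{a}$ is a direct summand of them, and $r_{\ell}(z)\neq0$.

On the other hand, apply Proposition \ref{vanishing} with $F=K'$, $m=3$ and weight $2$. It shows that the $\ell$-adic class of every element of $H^{2n}(X'_{K'},\Q(n))$ has zero component in this summand. Hence $z$ is not algebraic.
\end{proof}

\begin{rem}
The method cannot produce a counterexample in the bidegrees left open by Theorem \ref{main finite}. Over a finite residue field a homologically trivial class of bidegree $(2n,n)$ lies in the left term of \eqref{ell sequence}, and the weight-monodromy conjecture predicts that this term is zero. A counterexample would then have to be visible in geometric cohomology, and would contradict the semistable Fontaine--Messing conjecture itself.
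\end{rem}

\end{document}
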